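# New upper bounds for linked systems of symmetric group divisible designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharaghani and Suda bounded the number $f$ of fibers in a linked system of symmetric group divisible designs with parameters $(v,k,m,n,\lambda_1,\lambda_2)$. In the main case their bound is of order $v$. We prove that $f<\frac52(k-\lambda_1)$ always holds, which is best possible up to the constant. If $n^2\nmid k-\lambda_1$, we prove the sharp bound $f\le (m(n-1)-1)/(m-1)$ and show that equality comes exactly from affine planes and Hadamard matrices. We also lower the leading constant of the earlier bound for every fixed $n$ and fixed $k/v<1/2$.

## 1. Introduction

Let $m,n\ge2$, $v=mn$ and $K=I_m\otimes J_n$, where $J$ denotes an all-ones matrix. A *linked system of symmetric group divisible designs* with $f\ge3$ fibers is a family of $v\times v$ $(0,1)$-matrices $A_{ij}=A_{ji}^\top$, for distinct $i,j\in\{1,\dots,f\}$, such that

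$$A_{ij}A_{ji}=(k-\lambda_1)I+(\lambda_1-\lambda_2)K+\lambda_2J,\tag{L1}$$

$$A_{ij}A_{jl}=\sigma A_{il}+\tau(J-A_{il})\qquad(i,j,l\text{ distinct}).\tag{L2}$$

The rows of $A_{ij}$ are indexed by the *fiber* $\Omega_i$, which is divided into $m$ *classes* of $n$ points.

We assume throughout that $\lambda_1\ne\lambda_2$ and $k>\lambda_1$. These are the standing assumptions of [KS]; the second is made explicit in [KS2]. These systems are equivalent to certain uniform 4-class association schemes [KS, Theorems 4.1 and 4.3].

Put
$$s=\sigma-\tau,\qquad a=k/m,\qquad r=n-1,\qquad d=mr.$$
Then $s^2=k-\lambda_1$ (Lemma 4). Replacing every $A_{ij}$ by $J-A_{ij}$ gives a linked system with $(n-a,-s)$ in place of $(a,s)$. As in [KS], **we therefore assume $s>0$.**

### Previous results

The bounds of Kharaghani and Suda [KS, Theorem 4.6] are

$$f\le \frac m2+1\qquad\text{if } n=2,\tag{1}$$

$$f\le\frac{(d+2)(d-1)}{2(v-1)}\qquad\text{if } n\ge3\text{ and }2k\le v,\tag{2}$$

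$$f\le1+\frac{(n-2)s}{2a-n}\qquad\text{if }2k>v.\tag{3}$$

The summand $1$ in (3) is missing in the arXiv version of [KS]. It is needed, as the examples below show. We rederive (1)–(3) along the way.

For $n=2$ the systems are real mutually unbiased bases, and Kerdock sets attain (1) when $m$ is a power of $4$. For odd prime powers $q$, the relative difference sets of Muzychuk and Ryabov [MR] give systems with $f=q+1$, $m=q^2$, $n=s=q$ and $a=q-1$; see [R, Section 4]. These attain (3).

This leaves (2), whose right side exceeds $\frac v2(1-\frac1n)^2$. Later work [KS2, MR, R] gives variants, constructions and a uniformity criterion. To my knowledge, (2) has remained the best upper bound in its range.

### New results

**Theorem 1.** *Every linked system satisfies $f<\frac52(k-\lambda_1)$.*

This improves (2) by an unbounded factor as $k/v\to0$. For the family $(g^3\lambda^2,g^2\lambda^2,g^2\lambda^2,g,0,g\lambda^2)$ of [KS], it replaces about $\frac12g^3\lambda^2$ by $\frac52g^2\lambda^2$. The Kerdock systems have $f=\frac12(k-\lambda_1)+1$, so Theorem 1 is best possible up to the constant.

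**Theorem 2.** *If $n\nmid s$, then*
$$f\le\frac{m(n-1)-1}{m-1}.$$
*Equality forces $f=n$ and*
$$(v,k,m,n,\lambda_1,\lambda_2)=\Bigl(n(n-1),\tfrac{n(n-1)}2,n-1,n,\tfrac{n(n-2)}4,\tfrac{n(n-1)}4\Bigr).\tag{4}$$
*For $n\ge3$, a system attaining equality exists if and only if there exist an affine plane of order $n-1$ and a Hadamard matrix of order $n$.*

This bound is smaller than (2) whenever $m\ge4$, by a factor of order $m$. Using Paley's Hadamard matrices, it shows that **the maximum number of fibers for the family (4) is exactly $n$ whenever $n-1\equiv3\pmod4$ is a prime power.** For that family, (2) gives about $n^2/2$.

**Theorem 3.** *If $n\mid s$ and $2k<v$, then*
$$f\le\left(\frac{n^2-3n+3}{2(n^2-3an+3a^2)}+\frac{6n}{\sqrt{(n-2a)s}}\right)(k-\lambda_1).$$

For fixed $n$ and $a<n/2$, the ratio of this bound to (2) tends, as $m\to\infty$, to
$$\frac{1+(n-1)^{-3}}{1+(n-2a)^2/(a(n-a))}<1.$$
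For example, suppose $\lambda_1=0$ and $n\ge3$. Then Lemma 4 gives $a=1$ and $k=n^2\ell^2$ for an integer $\ell$. Theorem 3 gives $f\le(\frac12+11\ell^{-1/2})k$ uniformly in $n$, whereas (2) is about $\frac{(n-1)^2}{2n}k$.

We do not improve (1)–(3) when both $n\mid s$ and $2k\ge v$. This range contains the two families of extremal examples mentioned above. We do not know whether Theorem 3 is asymptotically sharp.

### Methods and credit

We represent the points by vectors, as Kodalen [K] does for linked symmetric designs. Theorem 2 is a rank argument modulo a prime. The construction attaining it is essentially that of [HKS] and [KS, Section 5.3], phrased in terms of nets as in [WB].

For Theorems 1 and 3 we use the cubic form of the Norton algebra [CGS] to strengthen the fourth-moment inequality of [DGS]. The strengthened inequality contains an unknown invariant $c$ of the cubic form. The main new step is to bound $c$ using the partition into classes.

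## 2. Parameters and vectors

The following facts are from [KS, Section 3]. We include a proof for completeness.

**Lemma 4.** *We have $A_{ij}K=KA_{ij}=aJ$, where $a$ is an integer with $0<a<n$. Moreover,*
$$s^2=k-\lambda_1=n(\lambda_2-\lambda_1),\qquad rs^2=ma(n-a),\qquad n\mid as.$$
*In particular, $n\mid s^2$ and $s\ge2$.*

*Proof.* By (L1), all row and column sums of $A_{ij}$ equal $k$. Evaluating $A_{ij}A_{jl}A_{lj}$ in two ways gives
$$(s^2-k+\lambda_1)A_{ij}=(\lambda_1-\lambda_2)A_{ij}K+\bigl(k\lambda_2-\tau(s+k)\bigr)J.$$
Two columns from the same class agree on the right side. They differ in $A_{ij}$, because $k>\lambda_1$. Hence $s^2=k-\lambda_1$, and $A_{ij}K$ is a multiple of $J$, necessarily $aJ$. Transposing gives $KA_{ij}=aJ$.

Multiplying (L1) by $K$ gives $akJ=(s^2+n(\lambda_1-\lambda_2))K+n\lambda_2J$. Thus $n\lambda_2=ak$ and
$$s^2=n(\lambda_2-\lambda_1)=ak-n(k-s^2).$$
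This gives $rs^2=ma(n-a)$, and so $0<a<n$. Finally, row sums in (L2) give $k^2=sk+\tau v$, whence $\lambda_2-\tau=as/n$. ∎

Let $E=I-K/n$, an orthogonal projection of rank $d$. Put $B_{ii}=sE$, and for $i\ne j$ put
$$B_{ij}=A_{ij}-\tfrac anJ=EA_{ij}=A_{ij}E.$$
By (L1) and (L2), $B_{ij}=s^{-1}B_{1i}^\top B_{1j}$ for all $i,j$. So the block matrix $(B_{ij})$ is positive semidefinite of rank $d$.

We may therefore identify the points with unit vectors in $V=\mathbb R^d$, so that the bilinear form $G(x,y)=\frac{sr}n\langle x,y\rangle$ satisfies

$$G(x,y)=\begin{cases}
s-s/n&x=y,\\
-s/n&x\ne y\text{ in the same class},\\
0&x,y\text{ in different classes of one fiber},\\
(A_{ij})_{xy}-a/n&x\in\Omega_i,\ y\in\Omega_j,\ i\ne j.
\end{cases}\tag{5}$$

Each class $C$ is a regular simplex spanning an $r$-dimensional subspace $W_C$. If $P_C$ is the orthogonal projection onto $W_C$, then

$$\sum_{x\in C}x=0,\qquad \frac rn\sum_{x\in C}xx^\top=P_C,\qquad\sum_{C\subset\Omega_i}P_C=I.\tag{6}$$

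Let $C,D$ be classes in different fibers and let $y\in D$. As $x$ runs through $C$, the inner product $\langle x,y\rangle$ equals $(n-a)/(sr)$ exactly $a$ times, and equals $-a/(sr)$ otherwise. Lemma 4 and (6) give

$$y^\top P_Cy=\frac1m,\qquad\operatorname{tr}(P_CP_D)=\frac rm.\tag{7}$$

## 3. Proof of Theorem 2

Choose a prime $p$ with $\nu_p(s)<\nu_p(n)$, where $\nu_p$ is the $p$-adic valuation. Then $n/s$ is $p$-integral and is $0$ modulo $p$. Also $p\mid s$, since $n\mid s^2$.

### The bound

Choose a point $x_C$ in every class $C$, and a base class $C_i$ in every fiber $\Omega_i$. There are $N=f(m-1)$ non-base classes. For each such class $C\subset\Omega_i$, put
$$u_C=\tfrac ns(x_C-x_{C_i}).$$
By (5), the $N\times N$ matrix $(G(u_C,x_D))$, indexed by non-base classes, equals $-I$ plus $n/s$ times an integer matrix. It is congruent to $-I$ modulo $p$, so it is nonsingular. Hence $N\le d$.

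Call $g=x-x'$ a *difference* if $x,x'$ are distinct points of one class. By (5), $G(g,y)$ is an integer for every point $y$, and $G(g,g)=2s\equiv0\pmod p$.

**Case 1: some differences $g_1,g_2$ have $e:=G(g_1,g_2)\not\equiv0\pmod p$.** Pair the vectors $(u_C),g_1,g_2$ with the vectors $(x_D),g_1,g_2$ under $G$. The resulting matrix is $p$-integral, and modulo $p$ it is
$$\begin{pmatrix}-I&0&0\\ *&0&e\\ *&e&0\end{pmatrix}.$$
It is nonsingular, so $N+2\le d$.

**Case 2: $G(g_1,g_2)\equiv0\pmod p$ for all differences.** Consider the $n\times n$ block of $A_{ij}$ between any two classes. Its row and column sums equal $a$, and $0<a<n$, so its rows are not all equal.

Subtract two unequal rows. The result has an entry $1$ and an entry $-1$, and by hypothesis all its entries are congruent modulo $p$. Thus $p=2$, and any two unequal rows are complementary. It follows that $a=n/2$ and that the corresponding block of $B_{ij}$ has rank one.

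Lemma 4 now reads $4rs^2=mn^2$, with $r$ odd. Since $\nu_2(s)\le\nu_2(n)-1$, the integer $m$ is odd. So $d$ is odd and $N$ is even, giving $N+1\le d$.

In both cases $f(m-1)\le d-1$, as claimed.

### Equality

Equality can occur only in Case 2. There $2\mid s$, so $4\mid n$ and $r\ge3$. From $f(m-1)=mr-1$ we get $m-1\mid r-1$, so $m\le r$. From $4rs^2=mn^2$ we get $r\mid m$. Hence $m=r$, $f=n$ and $s=a=n/2$, which gives (4).

Let $C,D$ be classes in different fibers. By Case 2, $P_CP_D$ has rank one. By (7), $P_CP_DP_C$ is then positive semidefinite of rank one and trace one. So it equals $ww^\top$ for a unit vector $w$, and
$$|P_DP_Cu|^2=\langle u,w\rangle^2\qquad(u\in V).$$
This forces $w\in W_C\cap W_D$ and $P_DP_C=ww^\top$. In particular, all the projections $P_C$ commute.

Take a common orthonormal eigenbasis of the $P_C$. It has $r^2$ elements. Call the set of $r$ basis vectors lying in $W_C$ a *line*. Each of the $r+1$ fibers partitions the basis into lines, and by (7) lines from different fibers meet exactly once. This is an affine plane of order $r$.

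Now let $w$ be a basis vector in $W_C$. Choose a class $D$ in another fiber with $w\in W_D$, and a point $y\in D$. For $x\in C$,
$$\pm1/r=\langle x,y\rangle=x^\top P_CP_Dy=\langle x,w\rangle\langle y,w\rangle.$$
So $|\langle x,w\rangle|$ is constant on $C$, and by (6) it equals $r^{-1/2}$. The $n\times r$ matrix $(\sqrt r\langle x,w\rangle)$ therefore has entries $\pm1$, and distinct rows have inner product $-1$. Adding a column of ones gives a Hadamard matrix.

### The converse

Take an affine plane of order $r\ge2$ and a Hadamard matrix of order $n$. Normalize the first column to be all ones, and delete it. For each line, place the $n$ remaining rows on the $r$ points of that line, with zeros elsewhere. This gives $n$ vectors in $\mathbb R^{r^2}$.

Let $X_i$ have as its columns the $v=rn$ vectors from the $i$th parallel class. Then
$$X_i^\top X_i=nI-K,\qquad X_iX_i^\top=nI,\qquad X_iJ=0,$$
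and $X_i^\top X_j$ has entries $\pm1$ for $i\ne j$. The $(0,1)$-matrices $A_{ij}=\frac12(X_i^\top X_j+J)$ satisfy
$$A_{ij}A_{jl}=\tfrac n4X_i^\top X_l+\tfrac v4J.$$
For $l=i$ this is (L1) with parameters (4). For $l\ne i$ it is (L2) with $s=n/2$. There are $n$ parallel classes, so $f=n$. ∎

## 4. Symmetric matrices attached to the system

Give the space of real $d\times d$ matrices the inner product $\langle X,X'\rangle=\operatorname{tr}(X^\top X')$. Let
$$U_i=\operatorname{span}\{P_C-I/m: C\subset\Omega_i\}.$$
Each $U_i$ has dimension $m-1$. By (7), the spaces $\mathbb RI,U_1,\dots,U_f$ are mutually orthogonal. For $n=2$ we have $d=m$, and counting dimensions among symmetric matrices gives (1).

Now let $n\ge3$, and put
$$\theta=\frac{n-2}{r},\qquad\delta=\frac{n-2a}{(n-2)s},\qquad b=1+(f-1)\delta.$$
Note that $\delta\le1/s\le1/2$. The two possible inner products $\rho$ between points of different fibers are the roots of

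$$\rho^2=\theta\delta\rho+1/d.\tag{8}$$

For $x\in C$, put $z_x=xx^\top-P_C/r$. By (5), (7) and (8), $z_x$ is orthogonal to every $P_D$, and

$$\langle z_x,z_y\rangle=\begin{cases}\theta\langle x,y\rangle&x,y\text{ in the same fiber},\\ \theta\delta\langle x,y\rangle&\text{otherwise.}\end{cases}\tag{9}$$

Define linear maps $T_i$ from $V$ to the symmetric matrices by
$$T_iu=\frac rn\sum_{x\in\Omega_i}\langle x,u\rangle xx^\top=\frac rn\sum_{x\in\Omega_i}\langle x,u\rangle z_x,$$
and put $T=\sum_iT_i$. From (6) and (9), for $u,w\in V$, any point $x$, and $i\ne j$,

$$\langle T_iu,T_iw\rangle=\theta\langle u,w\rangle,\qquad\langle T_iu,T_jw\rangle=\theta\delta\langle u,w\rangle,\tag{10}$$

$$\langle Tu,Tw\rangle=f\theta b\langle u,w\rangle,\qquad x^\top(Tu)x=\langle Tu,z_x\rangle=\theta b\langle u,x\rangle.\tag{11}$$

By (11), $b\ge0$. When $2a>n$, this is (3).

When $2a\le n$, we have $0\le\delta<1$. By (10), the spaces $T_iV$ are then independent and each has dimension $d$. They are orthogonal to all $P_C$. Hence $1+f(m-1)+fd\le d(d+1)/2$, which is (2). We record the consequence

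$$\frac{2f}{d+2}\le\frac{d-1}{v-1}<\frac rn=\theta+\frac1{rn}.\tag{12}$$

## 5. Two inequalities for the cubic form

In this section $2a<n$. Thus $n\ge3$ and $0<\delta\le1/2$. Put
$$\gamma=\theta\delta\sqrt d=\frac{n-2a}{\sqrt{a(n-a)}},\qquad\kappa=1+\gamma^2,\qquad M=\frac{m(n^2-3n+3)}r,$$
$$\Delta=M+(f-1)\kappa-\frac{3fd}{d+2}.$$

**Proposition 5.** *We have $\Delta\ge0$, and there is a real number $c$ with $-\frac12<c<1$ such that*

$$\Delta\Bigl(1+2c-\frac4{d+2}\Bigr)\ge\frac{3d}f\Bigl(\theta b-\frac{2f}{d+2}\Bigr)^2,\tag{I}$$

$$bc^2\le(n-2)\Bigl(\frac{f-1}d+\frac{(1-c)(1+2c)}2\Bigr).\tag{II}$$

*Proof.* Let $e_1,\dots,e_d$ be the standard basis of $V$, and put $t_\alpha=(f\theta b)^{-1/2}Te_\alpha$. These symmetric matrices are traceless, and by (11) they are orthonormal. The entry $(t_\alpha)_{\beta\mu}$ is a constant multiple of $\sum_xx_\alpha x_\beta x_\mu$, so it is symmetric in all three indices. Define
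$$c=\frac1d\sum_{\alpha,\beta}\operatorname{tr}(t_\alpha t_\beta t_\alpha t_\beta).$$

**Proof of (I).** For a symmetric matrix $X$, let $[X]$ be the 4-tensor
$$[X]_{\alpha\beta\mu\nu}=\tfrac13(X_{\alpha\beta}X_{\mu\nu}+X_{\alpha\mu}X_{\beta\nu}+X_{\alpha\nu}X_{\beta\mu}).$$
In the standard inner product on tensors,
$$\langle[X],[X']\rangle=\tfrac13\bigl((\operatorname{tr}XX')^2+2\operatorname{tr}(XX'XX')\bigr),\qquad\langle[X],x^{\otimes4}\rangle=(x^\top Xx)^2.$$
Put
$$\omega=[I],\qquad Y=\sum_\alpha[t_\alpha],\qquad R=\frac rn\sum_xx^{\otimes4},$$
where $x$ runs over all $fv$ points. By (11), $\sum_\alpha(x^\top t_\alpha x)^2=\theta b/f$ for every point $x$. Therefore
$$\|\omega\|^2=\frac{d(d+2)}3,\qquad\langle Y,\omega\rangle=\frac{2d}3,\qquad\|Y\|^2=\frac{d(1+2c)}3,$$
$$\langle R,\omega\rangle=fd,\qquad\langle R,Y\rangle=\theta bd.$$

Next, $\|R\|^2=(r/n)^2\sum_{x,y}\langle x,y\rangle^4$. Pairs in the same fiber contribute $(r/n)^2fv(1+r^{-3})=fM$. For fixed $x$, as $y$ runs through another fiber, $\rho=\langle x,y\rangle$ has mean $0$ and mean square $1/d$. Squaring (8) shows that $\rho^4$ has mean $\kappa/d^2$. Hence
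$$\|R\|^2=fM+f(f-1)\kappa.$$

Let $R_0,Y_0$ be the components of $R,Y$ orthogonal to $\omega$. Then
$$\|R_0\|^2=f\Delta,\qquad\|Y_0\|^2=\frac d3\Bigl(1+2c-\frac4{d+2}\Bigr),\qquad\langle R_0,Y_0\rangle=d\Bigl(\theta b-\frac{2f}{d+2}\Bigr).$$
So $\Delta\ge0$, and Cauchy–Schwarz gives (I).

**Proof of (II).** Write $\operatorname{Tr}$ for the trace of an operator on the space of all $d\times d$ matrices. The operator $X\mapsto ZXZ^\top$ has trace $(\operatorname{tr}Z)^2$. Its restriction to symmetric matrices has trace $\frac12((\operatorname{tr}Z)^2+\operatorname{tr}(Z^2))$.

Consider the self-adjoint operators
$$\Psi(X)=\sum_\alpha t_\alpha Xt_\alpha,\qquad\Phi(X)=\sum_CP_CXP_C,$$
where $C$ runs over all classes of all fibers. For symmetric $X$, the symmetry of $(t_\alpha)_{\beta\mu}$ in its three indices gives

$$\Psi(X)_{\alpha\beta}=\operatorname{tr}(t_\alpha Xt_\beta).\tag{13}$$

In particular, $\Psi(I)=I$.

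Let $\Pi_0,\Pi_1,\Pi_2$ be the orthogonal projections onto $\mathbb RI$, $TV$ and $\bigoplus_iU_i$. These are mutually orthogonal spaces of symmetric matrices. Put $q_j=\operatorname{Tr}(\Psi^2\Pi_j)\ge0$, so that $q_0=1$.

The restriction of the positive semidefinite operator $\Psi^2$ to symmetric matrices has trace $d(1+c)/2$. Also $\sum_\alpha\langle t_\alpha,\Psi t_\alpha\rangle=dc$ and $q_1=\sum_\alpha\|\Psi t_\alpha\|^2$. Hence

$$1+q_1+q_2\le\frac{d(1+c)}2,\qquad q_1\ge dc^2.\tag{14}$$

It follows that $1+q_2\le\frac d2(1-c)(1+2c)$. In particular, $-\frac12<c<1$.

We now examine $\operatorname{Tr}(\Psi^2\Phi)$ in two ways. By (13),

$$\operatorname{Tr}(\Psi^2\Phi)=\sum_C\sum_{\alpha,\beta}(\operatorname{tr}t_\alpha t_\beta P_C)^2=\sum_C\|\Psi(P_C)\|^2=r(f+q_2).\tag{15}$$

The last step holds because the matrices $P_C/\sqrt r$ with $C\subset\Omega_i$ form an orthonormal basis of $\mathbb RI\oplus U_i$.

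On the other hand, for each $i$ the operator $X\mapsto\sum_{C\subset\Omega_i}P_CXP_C$ is an orthogonal projection. Its range contains the mutually orthogonal spaces $\mathbb RI$, $U_i$ and $T_iV$. By (10), the projection onto $T_iV$ is $\theta^{-1}T_iT_i^*$. By Cauchy–Schwarz and (11),
$$\sum_iT_iT_i^*\succeq f^{-1}TT^*=\theta b\,\Pi_1.$$
Thus $\Phi\succeq f\Pi_0+\Pi_2+b\Pi_1$. Since $\Psi^2\succeq0$, we obtain
$$\operatorname{Tr}(\Psi^2\Phi)\ge f+q_2+bq_1.$$
Comparing with (15) gives $bq_1\le(n-2)(f+q_2)$. Together with (14), this proves (II). ∎

## 6. Proofs of Theorems 1 and 3

Three cases of Theorem 1 are now immediate.

* If $n\nmid s$, Theorem 2 gives $f<2n\le2s^2$.
* If $n\mid s$ and $2a>n$, then (3) gives $f\le1+(n-2)s<s^2$.
* If $2a=n$, then $d=4r^2s^2/n^2<4s^2$. So (1) or (12) gives $f\le d/2+1<\frac52s^2$.

Assume from now on that $n\mid s$ and $2a<n$. Take $c$ from Proposition 5, and put
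$$\xi=\frac f{s^2},\qquad\ell=\frac sn,\qquad h=1-\frac{2a}n,\qquad\varepsilon=\max(c,0),\qquad\varphi=\frac{1-\varepsilon}{1+2\varepsilon}.$$
Then $\ell\ge1$, $0<h<1$, $0<\varphi\le1$ and $\gamma^2=4h^2/(1-h^2)$.

### Simplifying (I)

By (12), $6f/(d+2)<3$. Hence
$$\Delta\le M+2-\gamma^2+f(\gamma^2-2).$$
Put $\zeta=\gamma+\sqrt d/(rn)$. Again by (12),
$$Q:=\sqrt d\Bigl(\theta b-\frac{2f}{d+2}\Bigr)=(f-1)\gamma+\sqrt d\Bigl(\theta-\frac{2f}{d+2}\Bigr)\ge f\gamma-\zeta.$$
So $Q^2\ge2f\gamma Q-f^2\gamma^2\ge f^2\gamma^2-2f\gamma\zeta$. Since $\Delta\ge0$, inequality (I) gives
$$\Delta\ge\frac{3Q^2}{f(1+2\varepsilon)}\ge\frac{3f\gamma^2}{1+2\varepsilon}-6\gamma\zeta.$$
Combining the two estimates for $\Delta$ yields

$$2f(1+\gamma^2\varphi)\le M+L,\qquad\text{where } L=2+5\gamma^2+\frac{6\gamma\sqrt d}{rn}.\tag{16}$$

Since $s\ge n$, we have $m=rs^2/(a(n-a))\ge4r\ge8$. Also $\gamma^2\le(n-2)^2/r<r$. Therefore
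$$L<2+\tfrac54m+2\sqrt m<3m.$$
As $M+3m=mn^2/r=4s^2/(1-h^2)$, inequality (16) implies

$$\xi(1-h^2+4h^2\varphi)\le2.\tag{17}$$

### Simplifying (II)

We have $b\ge f\delta$, and
$$\frac\delta{n-2}=\frac{n^2}{(n-2)^2}\cdot\frac{\ell h}{s^2}\ge\frac{n^2}{r^2}\cdot\frac{\ell h}{s^2},\qquad\frac1d=\frac{n^2}{r^2}\cdot\frac{1-h^2}{4s^2}.$$
Divide (II) by $n-2$ and multiply by $4r^2/n^2$. Since $(1-c)(1+2c)>0$ and $r<n$, we get

$$4\xi\ell hc^2\le\xi(1-h^2)+2(1-c)(1+2c).\tag{18}$$

### Proof of Theorem 1

Suppose that $\xi\ge5/2$. By (17), $h^2(1-4\varphi)\ge1/5$. Since $1-4\varphi=3(2\varepsilon-1)/(1+2\varepsilon)$, this forces $\varepsilon=c>1/2$. Put $\eta=2c-1\in(0,1)$. Then

$$h^2\ge\frac{2+\eta}{15\eta}.\tag{19}$$

Dividing (18) by $\xi$ and using $\ell\ge1$ gives

$$h(1+\eta)^2+h^2\le1+\tfrac25(1-\eta)(2+\eta).\tag{20}$$

We shall twice use the inequality $\eta^3\ge\frac23\eta^2-\frac19\eta$, which is $\eta(\eta-\frac13)^2\ge0$. First,
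$$(2+\eta)(1+\eta)^4-21.6\eta\ \ge\ 2-12.6\eta+16\eta^2+14\eta^3\ \ge\ 2-14.2\eta+25.3\eta^2\ >0,$$
because $14.2^2<8\cdot25.3$. With (19), this gives $h^2(1+\eta)^4>21.6/15=36/25$. So $h(1+\eta)^2>6/5$.

Insert this and (19) into (20), and multiply by $15\eta$. The result is
$$1-4\eta+3\eta^2+3\eta^3<0.$$
But the left side is at least $1-\frac{13}3\eta+5\eta^2$, which is positive because $(13/3)^2<20$. This contradiction proves $\xi<5/2$. ∎

### Proof of Theorem 3

By (17), $\xi(1-h^2)\le2$. Also $2(1-c)(1+2c)\le9/4$. So (18) gives $\xi c^2\le17/(16\ell h)$. Since $\xi<5/2$, we have $(\xi c)^2\le85/(32\ell h)$, and therefore
$$3\varepsilon f\le\frac{5s^2}{\sqrt{\ell h}}.$$

Next, $1+\gamma^2\varphi\ge\kappa\varphi\ge\kappa(1-3\varepsilon)$. Thus (16) gives
$$f\le\frac M{2\kappa}+\frac L{2\kappa}+3\varepsilon f.$$
Using $\kappa>\gamma^2$, $\sqrt d/\gamma=rs/(n-2a)$ and $n\ge3$, we find
$$\frac L{2\kappa}\le\frac52+\frac{3\sqrt d}{\gamma rn}\le\frac52+3\ell\le9\ell^{3/2}\le\frac{s^2}{\sqrt{\ell h}}.$$
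Finally,
$$\frac M{2\kappa}=\frac{n^2-3n+3}{2(n^2-3an+3a^2)}\,s^2,\qquad\ell h=\frac{(n-2a)s}{n^2}.$$
Adding the three terms proves the theorem. ∎

## 7. Small parameters

The following upper bounds from [KS, Table 1] are improved.

| $(v,k,m,n,\lambda_1,\lambda_2)$ | Bound in [KS] | New bound | Source |
|---|---|---|---|
| $(36,12,4,9,3,4)$ | 15 | 10 | Theorem 2 |
| $(56,28,7,8,12,14)$ | 22 | **8, attained** | Theorem 2 |
| $(64,16,16,4,0,4)$ | 18 | 15 | Proposition 5 |
| $(80,20,5,16,4,5)$ | 36 | 18 | Theorem 2 |
| $(100,40,4,25,15,16)$ | 47 | 31 | Theorem 2 |
| $(108,54,27,4,18,27)$ | 31 | 3 | Theorem 2 |
| $(125,25,25,5,0,5)$ | 40 | 26 | Proposition 5 |
| $(132,66,11,12,30,33)$ | 56 | **12, attained** | Theorem 2 |
| $(144,48,16,9,12,16)$ | 57 | 8 | Theorem 2 |
| $(144,96,16,9,60,64)$ | 14 | 8 | Theorem 2 |
| $(150,30,6,25,5,6)$ | 70 | 28 | Theorem 2 |
| $(196,84,4,49,35,36)$ | 95 | 63 | Theorem 2 |

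Deleting fibers preserves (L1) and (L2). So for the two entries that use Proposition 5, it suffices to exclude $f=16$ and $f=27$ respectively.

* For $v=64$ and $f=16$, we have $\Delta<26.3$, and the right side of (I) exceeds $57.4$. Thus $c>0.6$. The left side of (II) then exceeds $1.71$, while its right side is below $1.51$.
* For $v=125$ and $f=27$, we have $\Delta<86.4$, and the right side of (I) exceeds $188.6$. Again $c>0.6$. The left side of (II) then exceeds $2.23$, while its right side is below $2.1$.

## References

[CGS] P. J. Cameron, J.-M. Goethals and J. J. Seidel, The Krein condition, spherical designs, Norton algebras and permutation groups, *Indag. Math.* 40 (1978), 196–206.

[DGS] P. Delsarte, J.-M. Goethals and J. J. Seidel, Spherical codes and designs, *Geom. Dedicata* 6 (1977), 363–388.

[HKS] W. H. Holzmann, H. Kharaghani and S. Suda, Mutually unbiased biangular vectors and association schemes, in *Algebraic Design Theory and Hadamard Matrices*, Springer, 2015.

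[K] B. G. Kodalen, Linked systems of symmetric designs, *Algebraic Combinatorics* 2 (2019), 119–147.

[KS] H. Kharaghani and S. Suda, Linked systems of symmetric group divisible designs, *J. Algebraic Combin.* 47 (2018), 319–343; arXiv:1609.05255. Numbering and table entries refer to the arXiv version.

[KS2] H. Kharaghani and S. Suda, Linked systems of symmetric group divisible designs of type II, arXiv:1710.07888.

[MR] M. Muzychuk and G. Ryabov, Constructing linked systems of relative difference sets via Schur rings, arXiv:2312.07989.

[R] G. Ryabov, On uniform Higmanian association schemes, arXiv:2605.07679.

[WB] P. Wocjan and T. Beth, New construction of mutually unbiased bases in square dimensions, *Quantum Inf. Comput.* 5 (2005), 93–101.
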